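# On the Existence of Uniformly Most Powerful Unbiased Tests: A Converse to the Lehmann–Scheffé Theorem for Categorical Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical conditional tests for categorical data are uniformly most powerful unbiased (UMPU) because they test one linear constraint on the natural parameters of an exponential family. We prove a converse. Under multinomial or product multinomial sampling, an irreducible algebraic null hypothesis without structural zeros has a UMPU test at one fixed level for infinitely many sample sizes if and only if it becomes a single log-linear constraint after some cells are merged. In particular, there is no two-sided UMPU test of a non-zero risk difference, or of a relative risk other than one, at any sufficiently large sample size. The result answers, for large samples, a question of McCormack about which polynomials admit UMPU tests. Two related questions of McCormack are settled by an example. The proof determines the shape of a UMPU test at the scale of a single count, deduces that a certain exponential polynomial has a non-zero imaginary root, and applies the Ax–Schanuel theorem.

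## 1 Introduction

A basic question about a testing problem is whether it has a best test. When nuisance parameters are present, the standard positive answer is due to Lehmann and Scheffé [8]: in a full exponential family, one linear constraint on the natural parameters has a UMPU test [7, Thm 4.4.1]. This theorem gives the optimality of the randomized versions of Fisher's exact test [12], McNemar's test and the exact test of Hardy–Weinberg equilibrium. It says nothing about other constraints. For two binomial samples it covers the odds ratio, but not a general risk difference or relative risk, for which many competing procedures are in use [5].

This article determines when a UMPU test can exist for categorical data. Small samples are a poor guide. McCormack [10] showed that, under mild regularity conditions, every multinomial hypothesis defined by one polynomial has a UMPU test at the first sample size that admits a non-trivial unbiased test. He also found curved hypotheses with UMPU tests beyond that sample size. His paper closes with three questions:

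1. Which polynomials define hypotheses that have UMPU tests?
2. Does a non-principal vanishing ideal rule out a UMPU test?
3. Does existence at one sample size imply existence at smaller ones?

We show that all of the non-classical examples disappear as the sample size grows. An irreducible algebraic hypothesis either has UMPU tests at every level and sample size, or has them at only finitely many sample sizes for each level. Apart from structural zeros, the first case occurs exactly when the Lehmann–Scheffé theorem applies to a table obtained by merging cells. For irreducible hypotheses without structural zeros, this settles the first question in large samples and gives a positive answer to the second in large samples. At a fixed sample size, the second and third questions both have negative answers.

The closest classical result is that of Pfanzagl [11], who characterized one-parameter exponential families by the existence of uniformly most powerful tests at one level for all sample sizes. A different characterization involving two-sided UMPU tests appears in [3]. In those results the family of distributions is the unknown and there is no nuisance parameter. Here the family is fixed and the unknown is the null hypothesis. Non-existence can sometimes be checked at a given small sample size by linear programming [10]; see also [1, Appendix D] for an example under a privacy constraint. We know of no earlier classification of the hypotheses that retain UMPU tests in large samples.

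Our methods draw on several sources. Working directly with power polynomials is the approach of [10]. The comparison tests that we construct come from a discrete version of Wijsman's D-method [14], which was developed in ideal-theoretic form by Linnik [9]. One approximation step uses the idea behind Wiener's Tauberian theorem [13], and the algebraic step rests on a theorem of Ax [2]. The sufficiency half of the classification is classical, since merging cells is a cut in the sense of [4] and the argument of Fraser [6] applies. The contribution of this article is the necessity half.

Section 2 gives definitions. Section 3 states the classification and applies it to examples. Section 4 describes the shape of a UMPU test in large samples and derives a necessary condition, called resonance. Section 5 determines the hypotheses that satisfy this condition. All proofs are in the supplementary material.

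### 1.1 Notation

The null hypothesis is $\mathcal P_0$, a test is $\phi$, its acceptance function is $\psi=1-\phi$, and its power function is $\beta_\phi$. The level $\alpha$ lies in $(0,1)$, and $z$ is the upper $\alpha/2$ quantile of the standard normal distribution. For a set of cells $B$ we put $\pi_B=\sum_{i\in B}\pi_i$. Products and exponentials of vectors are taken coordinatewise, $a\cdot b$ is the inner product, and $\mathrm i=\sqrt{-1}$. In estimates, $c$ and $C$ are positive constants that do not depend on the sample size and may change from line to line.

## 2 Background on Unbiased Tests and Power Polynomials

The $k$ cells of a table are divided into $m$ strata. Stratum $j$ receives $n_j=nr_j$ observations, where the positive integers $r_j$ are fixed, and the strata have independent multinomial counts. Ordinary multinomial sampling is the case $m=r_1=1$. The vector $\pi$ of cell probabilities ranges over a product of simplices $\Delta$ of dimension $d=k-m$. A polynomial is called *homogeneous* if it is homogeneous in each stratum separately.

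A test is a function $\phi$ of the counts with values in $[0,1]$. Its power function is the homogeneous polynomial
$$\beta_\phi(\pi)=\sum_x\phi(x)\binom nx\pi^x,$$
where $\binom nx$ is the product of the $m$ multinomial coefficients. We use the same notation when $\phi$ is any real function of the counts.

**Definition 1 (Irreducible hypothesis).** An *algebraic* null hypothesis is a non-empty proper subset $\mathcal P_0\subset\Delta$ defined by real polynomial equations. The alternative is $\Delta\setminus\mathcal P_0$. The hypothesis is *irreducible* if its Zariski closure $V$ in the complex affine hull of $\Delta$ is irreducible. A *regular point* is a point of $\mathcal P_0\cap\operatorname{int}\Delta$ at which $V$ is non-singular.

If $\mathcal P_0$ is irreducible and meets $\operatorname{int}\Delta$, its regular points form a real analytic manifold whose non-empty open subsets are Zariski dense in $V$. When $V$ is a hypersurface, its *equation* is an irreducible real homogeneous polynomial $f$, and $\nabla f\ne0$ at regular points.

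**Definition 2 (UMPU test).** A test is *unbiased* at level $\alpha$ if its power is at most $\alpha$ on $\mathcal P_0$ and at least $\alpha$ on the alternative. It is *UMPU* if, in addition, no unbiased test has larger power at any alternative.

The alternative is dense, so a test is unbiased exactly when $\beta_\phi\ge\alpha$ on $\Delta$ with equality on $\mathcal P_0$. The first part of the next lemma lets us ignore this inequality when constructing competitors. The second part is a version of [10, Thm 5].

**Lemma 1.**

(a) *Let $f$ be a real homogeneous polynomial vanishing on $\mathcal P_0$, and let $n\ge2\deg f$. If $\phi$ is UMPU, then $\beta_\phi\ge\beta_{\phi'}$ on $\Delta$ for every test $\phi'$ such that $f^2$ divides $\beta_{\phi'-\alpha}$.*

(b) *If $\mathcal P_0$ is an irreducible hypersurface with equation $f$ and meets $\operatorname{int}\Delta$, then $f^2$ divides $\beta_{\phi-\alpha}$ for every unbiased test $\phi$.*

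## 3 The Existence of UMPU Tests

**Definition 3 (Merged log-linear hypothesis).** Let $B_1,\dots,B_l$ be disjoint non-empty sets of cells, each contained in one stratum. Let $a_1,\dots,a_l$ be non-zero integers that sum to zero within each stratum, and let $c>0$. The hypothesis
$$\pi_{B_1}^{a_1}\cdots\pi_{B_l}^{a_l}=c,$$
read with denominators cleared, is called *merged log-linear*.

**Theorem 1.** *Let $\mathcal P_0$ be an irreducible algebraic null hypothesis that meets $\operatorname{int}\Delta$. The following are equivalent.*

1. *For some $\alpha\in(0,1)$, a level-$\alpha$ UMPU test exists for infinitely many $n$.*
2. *A level-$\alpha$ UMPU test exists for every $\alpha\in(0,1)$ and every $n$.*
3. *$\mathcal P_0$ is merged log-linear.*

No assumption is made on the dimension, degree or singularities of $\mathcal P_0$. The theorem also covers any nowhere dense model that is the image of a connected open set under a real analytic map into $\operatorname{int}\Delta$. The Zariski closure of such a model is irreducible. If it contains $\Delta$, only the constant test is unbiased. Otherwise the model has the same unbiased tests as its Zariski closure in $\Delta$.

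Structural zeros are handled by passing to a face.

**Corollary 1.** *Let $\mathcal P_0$ be any irreducible algebraic hypothesis, and let $\Delta'$ be the smallest face of $\Delta$ containing it. Statements 1 and 2 of Theorem 1 hold if and only if $\mathcal P_0$ equals $\Delta'$ or is a merged log-linear hypothesis in $\Delta'$.*

**Example 1.** Consider two binomial samples with success probabilities $p_1,p_2$ and a fixed allocation ratio. The merged log-linear hypotheses are $a_1\operatorname{logit}p_1+a_2\operatorname{logit}p_2=b$, with integers $a_1,a_2$ that are not both zero. Hence, at any fixed level and all large sample sizes, there is no UMPU test of $p_1-p_2=\delta$ for $0<|\delta|<1$, and none of $p_1=\varrho p_2$ for $0<\varrho\ne1$.

**Example 2.** For matched pairs, the hypothesis $\pi_{12}-\pi_{21}=\delta$ with $|\delta|<1$ has UMPU tests for infinitely many $n$ only when $\delta=0$. Independence in a $p\times q$ table with $p,q\ge2$ has them only when $p=q=2$.

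**Example 3.** In the trinomial model, $\pi_1+\pi_2=\pi_3$ is merged log-linear, so the UMPU test found for $n=3$ in [10] has an analogue for every $n$. The circle inscribed in the simplex has a UMPU test for $n=5$ and $\alpha=0.05$ [10]. By Theorem 1 it has one at this level for only finitely many $n$.

## 4 The Shape of a UMPU Test

Let $f$ be a real homogeneous polynomial vanishing on $\mathcal P_0$, and let $p\in\mathcal P_0\cap\operatorname{int}\Delta$ satisfy $\nabla f(p)\ne0$. For a cell $i$ in stratum $j$ put $v_i=\partial_if(p)/r_j$. Let $T$ be the statistic $\sum_iv_iX_i$, standardized to have mean zero and variance one under $p$.

Near $p$, an efficient test accepts roughly when $|T|<z$. One count changes $T$ by an amount of order $n^{-1/2}$. The next result shows that the acceptance function of a UMPU test decays exponentially on this finer scale.

**Theorem 2.** *There are $\lambda_0,C>0$ such that, for large $n$, the acceptance function of any level-$\alpha$ UMPU test satisfies*
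$$E_p\big[\psi\exp\{\lambda_0\sqrt n\,(|T|-z)\}\big]\le Cn^{-1/2}.$$

This bound cannot hold for two independent constraints at once.

**Corollary 2.** *If $\mathcal P_0$ is irreducible, meets $\operatorname{int}\Delta$ and has codimension at least two, then at each level it has no UMPU test for large $n$.*

For such hypotheses, codimension at least two is equivalent to a non-principal ideal. The restriction to large $n$ is necessary.

**Example 4.** Let $\mathcal P_0=\{(\frac13,\frac13,\frac13)\}$ in the trinomial model, and let $\alpha=0.9$. Non-trivial unbiased tests exist for all $n\ge2$. There is a UMPU test for $n=6$, with power above $\alpha$ at every alternative, but there is none for $n=4$. Thus a non-principal ideal does not by itself rule out a UMPU test, and existence is not downward closed in the sample size.

For hypersurfaces the obstruction is arithmetic.

**Definition 4 (Resonance).** The point $p$ is *resonant* if $f(pe^{\mathrm i\tau v})=0$ for some real $\tau\ne0$.

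**Theorem 3.** *Let $\mathcal P_0$ be an irreducible hypersurface with equation $f$. If level-$\alpha$ UMPU tests exist for infinitely many $n$, then every regular point is resonant.*

The idea is as follows. At a non-resonant point, there are exact competitors that pass from acceptance to rejection within an arbitrarily small fraction of one count. A UMPU test must do at least as well, so its limiting acceptance function is a step. On the other hand, its power polynomial also equals $\alpha$ at the complex points of $V$. By Theorem 2 this identity survives in the limit, where it says that a Laplace transform of the step vanishes. The Laplace transform of a step has no zeros.

## 5 Resonant Hypotheses

Resonance imposes two real equations on one real unknown, so it should rarely hold at every regular point. The Ax–Schanuel theorem makes this precise.

**Theorem 4.** *Let $\mathcal P_0$ be an irreducible hypersurface that meets $\operatorname{int}\Delta$. If every regular point is resonant, then $V$ is a hyperplane or $\mathcal P_0$ is merged log-linear.*

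Hyperplanes need a separate argument, since the risk difference hypotheses of Example 1 are resonant. For them we use alternatives on an edge of $\Delta$.

**Theorem 5.** *Suppose that $V$ is a hyperplane meeting $\operatorname{int}\Delta$. If level-$\alpha$ UMPU tests exist for infinitely many $n$, then $\mathcal P_0$ is merged log-linear.*

Corollary 2 and Theorems 3–5 together give the necessity half of Theorem 1.

## 6 Conclusion

For irreducible equality hypotheses about categorical data, merging cells and conditioning account for every UMPU test that persists in large samples. For every other such hypothesis, choosing among unbiased tests eventually requires a trade-off between alternatives.

Several problems remain. The proof of Theorem 3 uses compactness and does not bound the last sample size at which a UMPU test exists. Reducible hypotheses and one-sided hypotheses $f\le0$ are not classified here. Continuous exponential families will need other methods, because resonance is a lattice phenomenon.

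# Supplementary Material: Proofs

## A. Proof of Lemma 1

(a) For small $c>0$, the polynomial $\alpha+cf^2$ is the power function on $\Delta$ of an unbiased test. Hence $\beta_\phi\ge\alpha+cf^2$. Since $|\beta_{\phi'}-\alpha|\le Cf^2$ on $\Delta$, the test $(1-\epsilon)\phi+\epsilon\phi'$ is unbiased for small $\epsilon>0$. Its power is at most $\beta_\phi$, which is the claim. (Here the constants may depend on $n$.)

(b) The polynomial $\beta_{\phi-\alpha}$ vanishes on $V$, so it equals $fg$ for some $g$. It is non-negative on the positive orthant, so its gradient $g\nabla f$ vanishes at every regular point. These points are Zariski dense in $V$, and therefore $f$ divides $g$. ∎

## B. Construction of Comparison Tests

Fix $f$ and $p$ as in Section 4. In Sections B and C, $P$ and $E$ denote probability and expectation under $p$. Drop one cell from each stratum, so that a count vector is a point $x\in\mathbb Z^d$. For $\theta\in\mathbb C^d$, extended by zero on the dropped cells, define
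$$Ee^{\theta\cdot X}=e^{nK(\theta)},\qquad F(\theta)=f(pe^\theta)=\sum_aF_ae^{a\cdot\theta},\qquad F(\theta)^2=\sum_aG_ae^{a\cdot\theta}.$$
Then $\beta_\phi(pe^\theta)=E[\phi e^{\theta\cdot X}]$. Put
$$q_0=\nabla K(0),\qquad \Sigma=\nabla^2K(0),\qquad \nu=\nabla F(0),\qquad w=\Sigma^{-1}\nu,$$
and rescale $f$ by a positive constant so that $\nu\cdot w=1$.

Euler's identity shows that $w_i$ equals $v_i$ minus the value of $v$ at the dropped cell of the same stratum. Thus $p$ is resonant exactly when $\Phi(\tau)=F(\tau w)$ has a non-zero purely imaginary root. Note that $\Phi(0)=0$ and $\Phi'(0)=1$. We use the variables
$$u=(x-nq_0)/\sqrt n,\qquad T=w\cdot u,\qquad R=\sqrt n\,(T-z).$$

Stirling's formula gives $P(x)\le Cn^{-d/2}e^{-c|u|^2}$ for all $x$, and $P(x)\ge cn^{-d/2}$ for $u$ in any fixed bounded set. Summing first along a coordinate with $w_i\ne0$, we find $c_0>0$ such that
$$\sup_n\ \sup_{a\in\mathbb R}\ \sqrt n\,E\big[e^{c_0|u|^2}1\{a\le R\le a+1\}\big]<\infty.\tag{1}$$

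### B.1 Profiles

A *profile* is a function $\eta:\mathbb R\to(0,1)$ of the form
$$\eta(\rho)=\sum_aG_a\kappa(\rho-a\cdot w),$$
where $\kappa$ is smooth and the following bounds hold for some $\mu>0$ and $\kappa_0\in\mathbb R$, with $\check\kappa=\rho^2/2+\kappa_0-\kappa$:
$$\begin{aligned}|\kappa|+|\kappa'|&\le Ce^{-\mu\rho},&\eta&\ge ce^{-\mu\rho}&&(\rho\ge0),\\ |\check\kappa|+|\check\kappa'|&\le Ce^{\mu\rho},&1-\eta&\ge ce^{\mu\rho}&&(\rho\le0).\end{aligned}\tag{2}$$
Since $\Phi^2=\tau^2+O(\tau^3)$, we have $1-\eta(\rho)=\sum_aG_a\check\kappa(\rho-a\cdot w)$.

The *width* of a measurable function $h:\mathbb R\to[0,1]$ is
$$\mathcal W(h)=\inf_b\int|\rho-b|\,\big|h(\rho)-1\{\rho<b\}\big|\,d\rho .$$
If it is finite, the integral is a quadratic in $b$ with leading term $b^2/2$, so the infimum is attained. In particular, $\mathcal W(h)=0$ only if $h=1\{\rho<b\}$ almost everywhere for some $b$.

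**Lemma 2.** *Profiles exist. If $p$ is not resonant, there are profiles of arbitrarily small width.*

*Proof.* The function $M(\rho)=\sum_aG_a(\rho-a\cdot w)_+$ has compact support, and $\int M(\rho)e^{\tau\rho}d\rho=\Phi(\tau)^2/\tau^2$. Hence $\int M=1$, and $\eta=M*\kappa''$.

Suppose that $g$ is smooth, with $g=O(e^{-\mu\rho})$ at $+\infty$ and $1-g=O(e^{\mu\rho})$ at $-\infty$. Integrating $g$ twice from $+\infty$ gives a function $\kappa$ that, after a translation, satisfies the upper bounds in (2). It remains to arrange the bounds on $M*g$.

Let $\ell_A(\rho)=(1+e^{\rho/A})^{-1}$. Both $\ell_A$ and $1-\ell_A$ have logarithmic derivative bounded by $1/A$. So there is $A_0\ge1$ such that
$$|M*\ell_A-\ell_A|\le\tfrac12\min(\ell_A,1-\ell_A)\qquad(A\ge A_0).\tag{3}$$
Thus $g=\ell_{A_0}$ gives a profile.

Now let $p$ be non-resonant, so that the Fourier transform of $M$ has no real zero. Convolution with $M$ has dense range in the Schwartz space, because its range contains every function with Fourier transform in $C_c^\infty$. It follows that $M*C_c^\infty$ is also dense.

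Fix a small $\epsilon>0$, and let $\eta_*$ decrease smoothly from $1$ to $0$ on $[-\epsilon,\epsilon]$. Since $\eta_*-M*\eta_*\in C_c^\infty$, for any $\epsilon'>0$ there is a real $g_0\in C_c^\infty$ such that
$$e:=M*(\eta_*+g_0)-\eta_*\quad\text{satisfies}\quad|e(\rho)|\le\epsilon'(1+|\rho|)^{-3}.$$
Choose $J$ with $e$ supported in $[-2^JA_0,2^JA_0]$. Put $\epsilon_j=\epsilon8^{-j}$ and
$$g=\Big(1-\sum_{j=0}^J\epsilon_j\Big)(\eta_*+g_0)+\sum_{j=0}^J\epsilon_j\ell_{2^jA_0}.$$
By (3), on the support of $e$ both $\sum\epsilon_jM*\ell_{2^jA_0}$ and $\sum\epsilon_j(1-M*\ell_{2^jA_0})$ are at least $c\epsilon(1+|\rho|)^{-3}$, where $c$ does not depend on $J$ or $\epsilon$. Take $\epsilon'=c\epsilon/2$. Then $M*g$ and $1-M*g$ are everywhere at least half of these respective sums. This gives a profile with $\mu=1/(2^JA_0)$ and width $O(\epsilon^2+\epsilon'+\sum\epsilon_j4^j)=O(\epsilon)$. ∎

### B.2 A difference operator

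Write $q=x/n$, and let $\theta(q)$ be the inverse of $\nabla K$. On a small neighbourhood $U$ of $q_0$ define
$$\sigma^2=\nabla F^{\top}(\nabla^2K)^{-1}\nabla F,\qquad s=F/\sigma,\qquad t=\sqrt n\,s,$$
with $F$ and $K$ evaluated at $\theta(q)$. Then $\sigma(q_0)=1$, $\nabla s(q_0)=w$, and $\nabla F\cdot\nabla s=\sigma$ where $s=0$. Complete $s$ to a coordinate system $(y,s)$, with $y$ linear in $q-q_0$ and constant in the direction $\nu$. Let $\sigma_0(y)$ be the value of $\sigma$ at $s=0$.

Define
$$\mathcal Lh(x)=\sqrt n\sum_aF_a\frac{P(x-a)}{P(x)}h(x-a),\quad\text{so that}\quad\mathcal L^2h(x)=n\sum_aG_a\frac{P(x-a)}{P(x)}h(x-a).$$
If $h$ is supported in $nU$, then $E[(\mathcal L^2h)e^{\theta\cdot X}]=nF(\theta)^2E[he^{\theta\cdot X}]$. Therefore $f^2$ divides $\beta_{\mathcal L^2h}$ for large $n$.

The ratio $P(x-a)/P(x)$ is a smooth rational function of $(q,1/n)$ and equals $e^{a\cdot\theta(q)}+O(1/n)$. We use this rational function to define $\mathcal L$ at non-integer $x$.

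Let $\mathcal S$ be the class of $n$-dependent smooth functions of $(y,t)$ whose derivatives of each order are bounded, uniformly in $n$, in $y$, and in $t$ in compact subsets of the interval of definition. Replacing $x$ by $x-a$ changes $y$ by $O(1/n)$ and $t$ by $-n^{-1/2}a\cdot\nabla s+O(n^{-3/2})$. Taylor's formula therefore gives, for $h\in\mathcal S$,
$$\mathcal Lh\in\sigma_0Lh+n^{-1/2}\mathcal S,\qquad L=t-\partial_t .\tag{4}$$
Here $L^2=e^{t^2/2}\partial_t^2e^{-t^2/2}$. The function $\Psi(t)=\int_0^\infty\tau e^{-t\tau-\tau^2/2}d\tau$ satisfies $L^2\Psi=1$.

**Lemma 3.** *If $U$ is small enough, there is a smooth real function $h^+$ on $U\cap\{t>0\}$ such that:*

1. *$\mathcal L^2h^+=1+O(e^{-cn})$ at the lattice points where the left side is defined;*
2. *$h^+=O((1+t)^{-2})$ and $\nabla_xh^+=O(n^{-1/2})$;*
3. *$h^+\in\sigma_0^{-2}\Psi+n^{-1/2}\mathcal S$.*

*Proof.* Put $\varepsilon=n^{-1/2}$. Let $\Gamma_q$ be the contour
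$$\theta=\theta(q)+\varepsilon\zeta,\qquad\zeta=\mathrm i\xi+(1+B\varepsilon|\xi|^2)w,\qquad\xi\in\mathbb R^d,\ |\xi|\le\delta_0/\varepsilon .$$
Near the origin $w\cdot\nabla F\ge1/2$, and an imaginary displacement changes $\operatorname{Re}F$ only at second order. Taking $B$ large and then $\delta_0$ small, we have on $\Gamma_q$
$$\operatorname{Re}\sqrt nF\ge\sigma t+\tfrac12,\qquad\operatorname{Re}\,n\{K(\theta)-K(\theta(q))-\varepsilon\zeta\cdot q\}\le C-c|\xi|^2.\tag{5}$$
Set $h^+=I_2/I_0$, where
$$I_j(x)=(2\pi\mathrm i)^{-d}\int_{\Gamma_q}(\sqrt nF(\theta))^{-j}e^{nK(\theta)-x\cdot\theta}\,d\theta_1\cdots d\theta_d .$$
These integrals are real, by the symmetry $\xi\mapsto-\xi$.

The two quantities whose real parts appear in (5) equal
$$\sigma t+\int_0^1\zeta\cdot\nabla F(\theta(q)+\tau\varepsilon\zeta)\,d\tau\quad\text{and}\quad\int_0^1(1-\tau)\,\zeta^{\top}\nabla^2K(\theta(q)+\tau\varepsilon\zeta)\,\zeta\,d\tau .$$
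Remove the common factor $\varepsilon^de^{nK(\theta(q))-x\cdot\theta(q)}$ from $I_0$ and $I_2$. The remaining integrands are smooth in $(y,t,\varepsilon)$ down to $\varepsilon=0$. For bounded $t$, each of their derivatives is bounded by a polynomial in $|\xi|$ times $e^{-c|\xi|^2}$. The normalized $I_0$ converges to a positive Gaussian integral, uniformly on $U$.

At $\varepsilon=0$, the identity $a^{-2}=\int_0^\infty\tau e^{-a\tau}d\tau$ shows that the ratio of the integrals is $\int_0^\infty\tau e^{-\sigma t\tau-\sigma^2\tau^2/2}d\tau=\sigma^{-2}\Psi(t)$. The mean value theorem in $\varepsilon$ now gives statement 3. Statement 2 follows from (5), since one derivative in $q$ costs at most $\sqrt n$ times a polynomial in $|\xi|$.

Fourier inversion expresses $P(x)$ as the integral defining $I_0$, taken instead over $\theta(q)+\mathrm i[-\pi,\pi]^d$. The part with imaginary component of norm above $\delta_0$ is exponentially small relative to $P(x)$. By Stokes' theorem the rest can be deformed to $\Gamma_q$, with an exponentially small boundary term. Hence $I_0(x)=P(x)(1+O(e^{-cn}))$.

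In the same way, the contour of $I_2(x-a)$ can be moved from $\Gamma_{q-a/n}$ to $\Gamma_q$. By (5), no zero of $F$ is crossed. On the common contour $\sum_aG_ae^{a\cdot\theta}$ cancels $F^{-2}$, which proves statement 1. ∎

Replacing $f$ by $-f$ changes the signs of $w$ and $t$ and leaves $\mathcal L^2$ unchanged. We obtain a corresponding function $h^-$ on $\{t<0\}$.

### B.3 The comparison tests

**Lemma 4.** *Let $\eta$ be a profile. For large $n$ there are tests $\phi'=1-\psi'$, with $f^2$ dividing $\beta_{\phi'-\alpha}$, and functions $b_n(u)$ with the following properties. We have $|b_n(u)|\le C(1+|u|^2)$, and the $b_n$ are eventually equi-Lipschitz on each bounded set. With $\eta_n=\eta(R-b_n(u))$,*
$$\sqrt n\,E\big[|\psi'-\eta_n|\,e^{\lambda R}\big]\to0\quad\text{for all sufficiently small }\lambda>0,\tag{6}$$
$$\sqrt n\,E\big[|T+z|\,\big|\psi'-\eta_n1\{T>-z\}\big|\big]\to0.\tag{7}$$

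*Proof.* **Step 1: the acceptance region.** Define $\Xi_0$ and $g_0$ by
$$\tfrac12(t-z)^2\,\Xi_0(t)=e^{t^2/2}\int_t^z(\tau-t)e^{-\tau^2/2}d\tau=(1-\alpha)\Psi(t)-g_0(t).$$
Then $\Xi_0>0$, $\Xi_0(z)=1$ and $L^2g_0=-\alpha$. The choice of $z$ gives $g_0'(0)=0$, so $g_0$ is even.

Put $g^+=(1-\alpha)h^+$ and $g^-=(1-\alpha-n^{-3/4})h^-$. There is a function $g=\sigma_0^{-2}g_0+n^{-1/2}g_1$, with $g_1\in\mathcal S$, such that
$$\mathcal L^2g\in-\alpha+n^{-3/4}+n^{-1}\mathcal S,\qquad g=g^\pm\ \text{ at }t=\pm z.\tag{8}$$
Indeed, by (4) it suffices to solve
$$\sigma_0^2L^2g_1=\sqrt n\,\{-\alpha+n^{-3/4}-\mathcal L^2(\sigma_0^{-2}g_0)\}$$
with prescribed values at $t=\pm z$. The right side and the boundary values lie in $\mathcal S$, and two integrations in $t$ give the solution.

**Step 2: inserting the profile.** The difference $D=g^+-g$ lies in $\frac12\sigma_0^{-2}\Xi_0(t-z)^2+n^{-1/2}\mathcal S$ and vanishes at $t=z$. Put
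$$b^+(y)=-\sqrt n\,\frac{\partial_tD(y,z)}{\partial_t^2D(y,z)}\in\mathcal S,\qquad\rho=\sqrt n\,(t-z)-b^+(y).$$
At $\rho=0$, both $D$ and $\partial_tD$ lie in $n^{-1}\mathcal S$. By Taylor's formula,
$$D\in\Xi\rho^2/(2n)+n^{-1}\mathcal S\quad\text{for some }\ \Xi\in\sigma_0^{-2}\Xi_0+n^{-1/2}\mathcal S.$$
Interpolate $\Xi$ smoothly to the constant $1$ on $z+1\le t\le z+2$, and set it equal to $1$ beyond. For $t>0$ define $H^+=g^+-\Xi\kappa(\rho)/n$. On $0<t<z+1$,
$$H^+\in g+\Xi\check\kappa(\rho)/n+n^{-1}\mathcal S.\tag{9}$$
Construct $\rho^-$ and $H^-$ on $t<0$ in the same way, using $g^-$ and any profile for $-f$. With a partition of unity in $t$, form a function $H$ equal to $H^\pm$ for $\pm t\ge z/2$ and to $g$ for $|t|\le z/4$. Then
$$H=O((1+|t|)^{-2}),\qquad\nabla_xH=O(n^{-1/2}).\tag{10}$$

Let $\psi_0=1-\alpha-\mathcal L^2H$ and $\delta_n=|q-q_0|+n^{-1/2}$. We have $P(x-a)/P(x)=1+O(\delta_n)$ and $\rho(x-a)=\rho(x)-a\cdot w+O(\delta_n)$. Combining these with (2), (8), (9) and Lemma 3 gives, at lattice points,
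$$\begin{aligned}\psi_0&=\Xi\,\eta(\rho)(1+O(\delta_n))+O(e^{-cn})&&(\rho\ge0),\\ 1-\psi_0&=\Xi\,(1-\eta(\rho))(1+O(\delta_n))+n^{-3/4}+O(n^{-1})&&(\rho\le0,\ t\ge2z/3),\\ 1-\psi_0&=n^{-3/4}+O(n^{-1})&&(|t|\le2z/3).\end{aligned}\tag{11}$$
The mirror images of the first two lines hold for $t\le-2z/3$, with an extra term $+n^{-3/4}$ in the first.

The function $\Xi$ is bounded above and away from zero, and $\Xi=1+O(\delta_n)$ for bounded $\rho$. Treating bounded and large $|\rho|$ separately, we can therefore shrink $U$ to a ball $\{|(y,s)|<6\delta\}$ on which, for large $n$,
$$-Ce^{-cn}\le\psi_0\le1-\tfrac12n^{-3/4},\qquad\text{and}\qquad\psi_0\ge\tfrac12n^{-3/4}\ \text{ where }t\le2z/3.\tag{12}$$

**Step 3: a positive correction.** Cutting off $H$ will create polynomially small errors. We absorb them with a term that is exponentially small near $q_0$.

Let $\Theta=2\delta^2-|y|^2-(s-\delta)^2$. Then $\Theta(q_0)>0$, and $\Theta<0$ where $|(y,s)|\ge3\delta$. On $\{\Theta\ge0,\ s=0\}$ we have $\nabla F\cdot\nabla\Theta=2\delta+O(\delta^2)$. So, for small $\delta$, we have $\nabla F\cdot\nabla\Theta\ge c-Cs$ on $\{\Theta\ge0,\ s\ge0\}$. Consequently, for a small fixed $\epsilon>0$,
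$$F\big(\theta(q)+2\epsilon\Theta_+\nabla\Theta\big)\ge s/2\qquad(s\ge0).$$
For an integer $N\ge1$, define
$$\omega=e^{-\varphi},\qquad\varphi=N\log(1+t)+\epsilon n\Theta_+^2$$
on $U\cap\{t>0\}$, and put $\omega=0$ elsewhere. Then $\mathcal L^2\omega=O(n)$ everywhere.

The gradient of $\varphi$ is Lipschitz. For $t\ge2z/3$, $|(y,s)|\le5\delta$ and large $n$, Taylor's formula gives
$$\frac{\mathcal L^2\omega}{\omega}=nF(\theta(q)+\nabla_x\varphi)^2+O\Big(1+\frac N{(1+t)^2}\Big),$$
with an implied constant independent of $N$. Since $\nabla F\cdot\nabla s\ge1/2$ near the origin, the first term is at least
$$\frac14\Big(t+\frac N{1+t}\Big)^2\ge\frac N8\Big(1+\frac N{(1+t)^2}\Big).$$
Fix $N$ so large that $\mathcal L^2\omega\ge\omega$ in this region.

**Step 4: the cutoff.** Let $\chi_1(q)\in[0,1]$ be smooth, equal to $0$ for $|(y,s)|\le4\delta$ and to $1$ outside $\{|(y,s)|<5\delta\}$. Put $N'=N+8$ and $\chi=1-\chi_1^{N'}$. By (10),
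$$\sum_aaG_a\frac{P(x-a)}{P(x)}H(x-a)=2HF\nabla F+O(n^{-1/2})=O(n^{-1/2}).$$
Expanding $\chi$ to second order and using Young's inequality gives
$$\begin{aligned}|\mathcal L^2(\chi H)-\chi\mathcal L^2H|&\le Cn^{-1/2}\chi_1^{N'-1}+Cn^{-1}(\chi_1+n^{-1})^{N'-2}\\&\le\tfrac12\min(\alpha,1-\alpha)(1-\chi)+Cn^{-N'/2}.\end{aligned}\tag{13}$$
The left side vanishes where $|(y,s)|\le3\delta$. Now set
$$\psi_1=1-\alpha-\mathcal L^2(\chi H-n^{-3}\omega).$$
Up to the error (13), this equals $\chi\psi_0+(1-\chi)(1-\alpha)+n^{-3}\mathcal L^2\omega$.

By (12), $\psi_1\le1$ everywhere, and $\psi_1\ge0$ where $\chi=0$ or $t\le2z/3$. At the remaining points $\mathcal L^2\omega\ge\omega$. Wherever the error (13) is non-zero among those points, $\omega\ge n^{-N/2}$, so $n^{-3}\omega$ dominates $Cn^{-N'/2}$. Hence $\psi_1\ge-Ce^{-cn}$ everywhere.

Mixing $\psi_1$ with the constant $1-\alpha$, with an exponentially small weight, gives a function $\psi'$ with values in $[0,1]$. The test $\phi'=1-\psi'$ has the required divisibility. On the neighbourhood $U_0=\{\Theta>\delta^2/2\}$ of $q_0$ we have $\psi'=\psi_0+O(e^{-cn})$.

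**Step 5: the estimates.** Put $b_n=R-\rho=\sqrt n(T-t)+b^+(y)$ on $U_0$, and $b_n=0$ elsewhere. The stated properties of $b_n$ follow from $\nabla s(q_0)=w$.

The event $X/n\notin U_0$ has exponentially small probability, and $e^{\lambda R}\le e^{C\lambda n}$. For small $\lambda$ we may therefore ignore this event and all terms $O(e^{-cn})$. For $2\lambda\le\mu$,
$$\eta_ne^{\lambda R}\le Ce^{-\lambda|R|+2\lambda|b_n|},\tag{14}$$
and (11) gives the same bound for $|\psi_0|e^{\lambda R}$. Also $\psi_0-\eta_n\to0$ uniformly for bounded $(u,R)$. Thus (1) proves (6).

For (7), let $R^-=-\sqrt n(T+z)$, so that $R^--\rho^-=O(1+|u|^2)$. By (11), $|\psi_0-\eta_n1\{T>-z\}|$ is at most a constant times
$$n^{-3/4}+n^{-1/2}(1+|u|+|\rho|)e^{-\mu|\rho|}+e^{-c|\rho^-|}+1\{|R^-|\le C(1+|u|^2)\}.$$
Multiply by $\sqrt n\,|T+z|=|R^-|$ and take expectations. The first term contributes $O(n^{-1/4})$. By (1), each of the others contributes $O(n^{-1/2})$. ∎

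## C. Proofs for Section 4

**Proof of Theorem 2.** Take any profile and the test of Lemma 4. Lemma 1(a), applied at the parameter obtained by normalizing $pe^{\lambda w}$, gives
$$E[\psi e^{\lambda R}]\le E[\psi'e^{\lambda R}].\tag{15}$$
For small $\lambda$ the right side is $O(n^{-1/2})$, by (6), (14) and (1). Add the same bound for $-f$. ∎

**Proof of Corollary 2.** At a regular point, choose two real homogeneous polynomials vanishing on $\mathcal P_0$ with independent gradients. Their statistics $(T_1,T_2)$ converge to a non-degenerate bivariate normal law. Along a sequence of UMPU tests, Theorem 2 gives $E[\psi1\{|T_i|>z\}]\to0$ for $i=1,2$. Hence
$$1-\alpha=E\psi\le P(|T_1|\le z,\ |T_2|\le z)+o(1).$$
The limit on the right is smaller than $1-\alpha$, a contradiction. ∎

**Proof of Theorem 3.** Suppose that a regular point $p$ is not resonant. Let $n$ run through sample sizes that have a UMPU test, with acceptance function $\psi$.

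**Step 1: a complex root.** By Dirichlet's approximation theorem, there are real $\tau_j\to\infty$ with $\tau_jw\to0$ modulo $2\pi\mathbb Z^d$. Then $\Phi(\cdot+\mathrm i\tau_j)\to\Phi$ locally uniformly. Hurwitz's theorem gives roots $\zeta_j=\mathrm i\tau_j+o(1)$ of $\Phi$. Their real parts $c_j$ are non-zero, because $p$ is not resonant. After passing to a subsequence, and replacing $f$ by $-f$ if necessary, we may assume that $c_j>0$.

Write $\zeta_jw\equiv c_jw+\mathrm i\xi_j$ modulo $2\pi\mathrm i\mathbb Z^d$, with $\xi_j\to0$. The real part of the equation $F(c_jw+\mathrm i\xi_j)=0$ gives $c_j=O(|\xi_j|^2)$. Therefore
$$\operatorname{Re}K(c_jw+\mathrm i\xi_j)-c_jw\cdot q_0=-\tfrac12\xi_j^{\top}\Sigma\xi_j+O(|\xi_j|^3)<0$$
for large $j$. We can thus fix a root $\zeta$ with $0<\operatorname{Re}\zeta<\lambda_0$, where $\lambda_0$ is as in Theorem 2, such that
$$\big|Ee^{\theta\cdot(X-nq_0)}\big|\le e^{-cn}\quad\text{for all }\theta\text{ near }\zeta w.\tag{16}$$

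**Step 2: the limit of the test.** By (1), along a subsequence, $\sqrt n$ times the law of $(u,R)$ converges vaguely. A lattice shift $x\mapsto x+a$ shifts $R$ by $a\cdot w$, while it changes $u$ and $\log P(x)$ by $o(1)$ locally uniformly. The numbers $a\cdot w$ are dense in $\mathbb R$, since otherwise $\Phi$ would have an imaginary period.

The limit therefore has the form $\gamma(du)\,dR$. The measure $\gamma$ is supported on the hyperplane $\Pi=\{w\cdot u=z\}$. It is non-zero by the lower bound on $P(x)$, and $\int e^{c_0|u|^2}d\gamma<\infty$. Along a further subsequence, the same measures weighted by $\psi$ converge vaguely to $\bar\psi(u,R)\gamma(du)dR$, with $0\le\bar\psi\le1$.

Below, $\xi$ ranges over the real vectors with $\xi\cdot\nu=0$. Since $w\cdot\nu=1$, the functions $e^{\mathrm i\xi\cdot u}$ determine finite complex measures on $\Pi$.

**Step 3: a consequence of unbiasedness.** Fix a profile $\eta$, and take $\psi'$ and $b_n$ from Lemma 4. Along a further subsequence, $b_n\to b$ locally uniformly. We claim that
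$$\int\{\bar\psi(u,R)-\eta(R-b(u))\}\,dR\ge0\quad\text{for }\gamma\text{-almost every }u,\tag{17}$$
with the integral absolutely convergent.

By Lemma 1(b), the function $\theta\mapsto E[(\psi-\psi')e^{\theta\cdot(X-nq_0)}]$ vanishes together with its gradient on $\{F=0\}$. The implicit function theorem gives $\tau_n=O(1/n)$ with $F(\mathrm i\xi/\sqrt n+\tau_nw)=0$. Hence
$$E[(\psi-\psi')(T+z)e_n]=0,\qquad e_n=\exp(\mathrm i\xi\cdot u+\sqrt n\,\tau_nT).$$
The functions $e_n$ are uniformly bounded, and $e_n\to e^{\mathrm i\xi\cdot u}$ uniformly for bounded $T$. For $\xi=0$ we have $e_n=1$.

Let $J=1\{|T|<z\}$, and write
$$\psi-\psi'=\psi1\{T\ge z\}+\psi1\{T\le-z\}-(\psi'-J)-(1-\psi)J.$$
Multiply by $\sqrt n(T+z)e_n$ and take expectations. Theorem 2 and (1) allow passage to the limit in the first term. The second term tends to zero by Theorem 2. The third is evaluated using (7) and (1). Taking $\xi=0$ shows that the fourth has bounded mass. We conclude that
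$$\begin{aligned}&\sqrt n\,E\big[(T+z)(1-\psi)Je^{\mathrm i\xi\cdot u}\big]\\&\qquad\to2z\int e^{\mathrm i\xi\cdot u}\Big[\int_0^\infty\bar\psi\,dR-\int\big(\eta(R-b)-1\{R<0\}\big)dR\Big]d\gamma .\end{aligned}$$
The left side is the Fourier transform of a positive measure on $\Pi$, obtained by projecting $u$ along $\nu$. By Lévy's continuity theorem these measures converge weakly. Keeping only the contribution from $-A\le R<0$ shows that the bracket is at least $\int_{-A}^0(1-\bar\psi)dR$ almost everywhere. Letting $A\to\infty$ proves (17).

**Step 4: the limit is a step.** For small $\lambda>0$, (15), (6) and (14) give
$$\iint\bar\psi\,e^{\lambda R}\,dR\,d\gamma\le\iint\eta(R-b)\,e^{\lambda R}\,dR\,d\gamma<\infty.$$
Let $b_*$ attain the infimum in $\mathcal W(\eta)$. Put $\tilde b=b+b_*$ and $S=1\{R<\tilde b\}$. Subtracting $e^{\lambda\tilde b}$ times (17) yields
$$\iint|\bar\psi-S|\,|e^{\lambda R}-e^{\lambda\tilde b}|\,dR\,d\gamma\le\iint|\eta(R-b)-S|\,|e^{\lambda R}-e^{\lambda\tilde b}|\,dR\,d\gamma .$$
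Divide by $\lambda$ and let $\lambda\downarrow0$. Fatou's lemma on the left and dominated convergence on the right give
$$\int\mathcal W(\bar\psi(u,\cdot))\,d\gamma\le\gamma(\Pi)\,\mathcal W(\eta).$$
Neither $\bar\psi$ nor $\gamma$ depends on $\eta$, so the left side is zero by Lemma 2. Hence $\bar\psi(u,R)=1\{R<\bar b(u)\}$ almost everywhere, for some finite measurable function $\bar b$.

**Step 5: the contradiction.** By Hurwitz's theorem there are $\zeta'_n\to\zeta$ such that $\theta_n=\zeta'_nw+\mathrm i\xi/\sqrt n$ is a zero of $F$. Lemma 1(b) gives
$$E[\psi e^{\theta_n\cdot(X-nq_0)}]=(1-\alpha)Ee^{\theta_n\cdot(X-nq_0)}.$$
By (16), it follows that $\sqrt n\,E[\psi e^{\zeta'_nR+\mathrm i\xi\cdot u}]\to0$. Since $0<\operatorname{Re}\zeta<\lambda_0$, Theorem 2 and (1) allow passage to the limit:
$$\int e^{\mathrm i\xi\cdot u}\,\zeta^{-1}e^{\zeta\bar b(u)}\,\gamma(du)=0\quad\text{for every }\xi.$$
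The finite complex measure $e^{\zeta\bar b}\gamma$ is therefore zero. This contradicts $\gamma\ne0$. ∎

## D. Proof of Theorem 4

If $d=1$, then $V$ is a point and there is nothing to prove. Assume that $d\ge2$. Rescale $\Delta$ so that stratum $j$ sums to $r_j$. Because $f$ is homogeneous, it remains the equation of $V$, and we may take $v(p)=\nabla f(p)$. Let $\mathcal M$ be the manifold of regular points.

Let $\mathcal R\subset\mathbb R^k$ be the span of the indicators of the strata. Let $W$ be the smallest rational subspace that contains $\mathcal R$ and all $v(p)$ with $p\in\mathcal M$. By Euler's identity, $v(p)$ has $p$-weighted mean zero in each stratum. In particular, $W\ne\mathcal R$.

**Lemma 5.** *If every regular point is resonant, there is a rational hyperplane $H$ of $W$, containing $\mathcal R$, such that $f(e^h\pi)$ is a constant multiple of $f(\pi)$ for every $h\in H$.*

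*Proof.* We use Ax's theorem [2, Thm 3]. It states that if germs of analytic functions $y_1,\dots,y_N$ are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y,e^y)$ has transcendence degree over $\mathbb C$ at least $N$ plus the generic rank of the Jacobian of $y$.

For such germs on $\mathcal M$, this implies
$$\operatorname{trdeg}_{\mathbb C(V)}\mathbb C(V)(y,e^y)\ge N,\tag{18}$$
where $\mathbb C(V)$ is the function field of $V$. To see this, choose $d-1$ of the $p_i$ as local coordinates, and adjoin the functions $cp_i$ to the $y$'s. Independence modulo constants is preserved for all but countably many $c$. Ax's theorem gives transcendence degree at least $N+2(d-1)$ over $\mathbb C$. Discarding the $d-1$ functions $e^{cp_i}$ gives (18).

The set of $(p,\tau)\in\mathcal M\times(\mathbb R\setminus\{0\})$ with $f(pe^{\mathrm i\tau v(p)})=0$ is a countable union of analytic manifolds, and it projects onto $\mathcal M$. By Sard's theorem it has an analytic section $\tau(p)$ over some connected open set. Put $e(p)=e^{\mathrm i\tau(p)v(p)}$. Complex conjugation gives
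$$f(p\,e(p))=f(p\,e(p)^{-1})=0.\tag{19}$$

For the rest of this proof, regard $V$ as a hypersurface in the torus $(\mathbb C^*)^k/\exp(\mathcal R_{\mathbb C})$. Let $\mathbb T$ be the subtorus corresponding to $W$, and let $l$ be its dimension. Its characters are the integer vectors $a\perp\mathcal R$, modulo those orthogonal to $W$. By minimality of $W$, the function $a\cdot v$ is not identically zero for any non-trivial character. It suffices to show that the stabilizer of $V$ in $\mathbb T$ contains a subtorus of dimension $l-1$.

Let $Z\subset V\times\mathbb T$ be the Zariski closure of the graph of $e$. It is irreducible. Let $\Lambda$ be the saturated lattice of characters $a$ for which $\tau\,a\cdot v$ is constant.

*Case 1: $\Lambda\ne0$.* Then $\tau\in\mathbb C(V)$. Apply (18) to the functions $\mathrm i\tau\,a\cdot v$, for $a$ in a basis of a complement of $\Lambda$. These functions lie in $\mathbb C(V)$, so their exponentials are algebraically independent over $\mathbb C(V)$. Thus $Z=V\times Y$, where $Y$ is a coset of a subtorus.

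By (19), each element of $Y$ stabilizes $V$. In particular each $e(p)$ does, so it multiplies $f$ by a constant. Hence $\tau\,(a-a')\cdot v\in2\pi\mathbb Z$ for any two exponents $a,a'$ of $f$. These continuous functions are constant, so the characters $a-a'$ of $\mathbb T$ span a lattice of rank at most one. The stabilizer therefore has dimension at least $l-1$.

*Case 2: $\Lambda=0$.* Apply (18) to a basis of the character lattice. All of the functions $\mathrm i\tau\,a\cdot v$ lie in $\mathbb C(V)(\tau)$, so $\dim Z\ge\dim V+l-1$. Thus, for $p$ in a dense Zariski open set $V^\circ\subset V$, the equations $f(pg)=f(pg^{-1})=0$ have a solution set in $\mathbb T$ of dimension at least $l-1$.

Fix $p\in\mathcal M\cap V^\circ$, and let $Y=\{g\in\mathbb T:f(pg)=0\}$. This is a proper hypersurface, since the derivative of $f(pe^{sv})$ at $s=0$ is $\sum p_iv_i^2>0$. Let $Y_0,Y_1,\dots$ be its components, with $1\in Y_0$.

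For generic $g\in Y_0$ we have $pg\in V^\circ$, so $g^{-1}Y$ and $gY^{-1}$ share a component. That is, $Y_i=g^2Y_j^{-1}$ for some $i,j$. This is a closed condition and $Y_0$ is irreducible, so one pair $(i,j)$ works for all $g\in Y_0$. Taking $g=1$ gives $Y_i=Y_j^{-1}$. Hence $Y_0$ lies in the algebraic group $\{g:g^2Y_i=Y_i\}$, which has dimension at most $l-1$. It follows that $Y_0$ is a subtorus.

Thus each $p\in\mathcal M\cap V^\circ$ satisfies $p\mathbb T'\subset V$ for some subtorus $\mathbb T'\subset\mathbb T$ of dimension $l-1$. There are countably many subtori. By Baire's theorem, one of them works on an open subset of $\mathcal M$, and so it stabilizes $V$. ∎

**Proof of Theorem 4.** For a vector $h$, let $h^{(j)}$ be its restriction to stratum $j$, extended by zero. Call a subspace *split* if it is closed under these restrictions.

For $e\in W^\perp$, the derivative $e\cdot\nabla f$ vanishes on $V$. On the affine hull of $\Delta$ it has lower degree than $f$, so it vanishes identically there. Thus $f$ is invariant on the affine hull under translation by $e$, and $v(p+se)\equiv v(p)$ modulo $\mathcal R$.

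The covariance
$$\operatorname{Cov}_p(v,h)=p\cdot(vh)-\sum_jr_j^{-1}(p\cdot v^{(j)})(p\cdot h^{(j)})$$
depends on $v$ only modulo $\mathcal R$. Lemma 5 gives $\operatorname{Cov}_p(v(p),h)=0$ for $h\in H$. Therefore $\operatorname{Cov}_{p+se}(v(p),h)=0$ for small $s$. The coefficient of $s^2$ gives
$$\sum_jr_j^{-1}(e\cdot v^{(j)})(e\cdot h^{(j)})=0.$$
For rational $e$ and $h$, this is a rational linear condition on $v$ that also holds on $\mathcal R$. It therefore holds for all $v\in W$. Taking $v=h$ shows that $h^{(j)}\in W$ for every $h\in H$ and every $j$.

*Case 1: $W$ is split.* The coefficient of $s$ now gives $e\cdot(v(p)h)=0$, so $v(p)h\in W$. By rationality, $HW\subset W$. The algebra $\mathcal A$ generated by $H$ thus satisfies $H\subset\mathcal A\subset W$ and $\mathcal AW\subset W$. It consists of the vectors that are constant on the blocks of some partition refining the strata. Moreover, $f$ is a polynomial in the linear forms given by $W$, because $W^\perp$ is split and $f$ is homogeneous.

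Suppose that $\mathcal A=W$. Then $f$ is a polynomial in the block sums $\pi_B$. By Lemma 5, the differences of its exponents lie on a line. Since $f$ is irreducible and has a positive zero, it is a binomial of the form in Definition 3.

Suppose instead that $\mathcal A=H$. Then $W$ decomposes over the blocks, with one two-dimensional summand and all other summands one-dimensional. By Lemma 5, $f$ is homogeneous in each block. So $f$ is a binary form in two linear forms, multiplied by powers of block sums. Being irreducible over $\mathbb C$, it is linear.

*Case 2: $W$ is not split.* The smallest split subspace containing $H$ lies between $H$ and $W$ and differs from $W$. Hence $H$ is split. Write $W=H+\mathbb Rv_0$ and $J=\{j:v_0^{(j)}\notin H\}$. Then $|J|\ge2$.

Fix $p\in\mathcal M$ and put $v=v(p)$. Since $v$ is uncorrelated with $H$, we have $v\in cv_0+H$ with $c\ne0$, and $v^{(j)}=0$ for $j\notin J$.

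Let $h\in H$ be supported in a stratum $j\in J$, and put $Q(s)=r_j^{-1}p^{(j)}\cdot e^{sh}$. Replacing $p^{(j)}$ by $p^{(j)}e^{sh}/Q(s)$ gives another regular point. By Lemma 5, its gradient is proportional to $v$ with $v^{(j)}$ replaced by $Q(s)e^{-sh}v^{(j)}$. Another stratum in $J$ is unchanged, so this vector also lies in $cv_0+H$.

Choose a linear functional $\ell$ that vanishes on $H$ and has $\ell(cv_0^{(j)})=1$. Then
$$Q(s)\,\ell(e^{-sh}v^{(j)})=1\qquad(s\in\mathbb R).$$
Comparing largest and smallest exponents shows that both factors are single exponentials. So $h$ is constant on stratum $j$.

It follows that every $v(p)$ lies in $\mathcal R+\mathbb R\sum_{j\in J}v_0^{(j)}$. Thus $\mathcal M$ has a constant normal direction, and $V$ is a hyperplane. ∎

## E. Proof of Theorem 5

Write $\mathcal P_0=\{\ell=0\}$ with $\ell$ affine. A vertex $a$ of $\Delta$ selects one cell from each stratum. The homogeneous polynomial $f=\sum_a\ell(a)\pi^a$ agrees with $\ell$ on $\Delta$.

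We first show that no edge of $\Delta$ has distinct endpoint values of $\ell$ with the same strict sign. Suppose otherwise. We may assume that the edge joins cells 1 and 2 of the first stratum, with positive values $\ell_1\ne\ell_2$. Put $\varrho=\ell_2/\ell_1$, $N=n_1$ and $s=\pi_1/\pi_2$.

On this edge, the acceptance probability of a test is $A(s)/(1+s)^N$, where $A$ is a polynomial with non-negative coefficients. For an unbiased test the power equals $\alpha$ on all of $V$. Hence
$$A(-\varrho)=(1-\alpha)(1-\varrho)^N\ne0.\tag{20}$$

Let $e_0=\lfloor N\varrho/(1+\varrho)\rfloor$ and $e\in\{e_0,e_0+3\}$. Take the first-order Taylor polynomial of $(1-\alpha)(1+s)^Ns^{-e}$ at $s=-\varrho$, and add a suitable multiple of $(s+\varrho)^2$. This gives a polynomial $Q_e$ of degree at most two, with non-negative coefficients of size $O(N|1-\varrho|^N\varrho^{-e})$, such that $(s+\varrho)^2$ divides
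$$B(s)=(1-\alpha)(1+s)^N-s^eQ_e(s).$$
The quantity $\binom Ne\varrho^e$ has order $(1+\varrho)^N/\sqrt N$. So the coefficient of $s^i$ in $s^eQ_e$ is $o\big(\binom Ni\big)$, and $|B_i|\le\binom Ni$.

If $B=(s+\varrho)D$, then
$$|D_i|\varrho^{i+1}\le\min\Big(\sum_{j\le i}|B_j|\varrho^j,\ \sum_{j>i}|B_j|\varrho^j\Big).$$
The sequence $\binom Nj\varrho^j$ is log-concave, so a tail lying on one side of its mode is at most $C\sqrt N$ times its largest term. Thus $|D_i|\le C\sqrt N\binom{N-1}i$. Repeating the argument, the coefficients of $B/(s+\varrho)^2$ are at most $CN\binom{N-2}i$ in absolute value.

Homogenize $B/(\ell_1s+\ell_2)^2$ to degree $N-2$ in $\pi_1,\pi_2$. Multiply it, for each $j\ge2$, by the $(n_j-2)$th power of the coordinate that the edge selects in stratum $j$. Call the result $h$, and define $\phi'$ by $\beta_{\phi'-\alpha}=f^2h$.

Write $f=f_0+f_1$, where $f_0$ consists of the two terms belonging to the edge. The term $f_0^2h$ determines $\phi'$ at the count vectors supported on the edge, and there $1-\phi'$ is non-negative and $o(1)$. The monomials of $f_0f_1h$ and $f_1^2h$ have, respectively, at least one and at least two counts off the edge. Each such count contributes a factor of order $n$ to $\binom nx$. The coefficient bounds above therefore give $\phi'=\alpha+O(n^{-1/2})$ at all other count vectors. So $\phi'$ is a test for large $n$.

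By Lemma 1(a), a UMPU test has $0\le A(s)\le s^eQ_e(s)$ for all $s>0$ and both values of $e$. Then $A$ has degree at most $e_0+2$ and vanishes at zero to order at least $e_0+3$. Thus $A=0$, contradicting (20).

It remains to identify $\ell$. Its value at a vertex is a sum of one term from each stratum, and it takes both signs. Let $k_j$ be the number of distinct terms in stratum $j$. Lowering these terms one step at a time, in any order, gives a strictly decreasing edge path of length $\sum_j(k_j-1)$ from the maximum of $\ell$ to its minimum. By what we have shown, every intermediate value on such a path is zero. Hence the length is at most two.

If only one stratum has $k_j>1$, then $\ell$ takes one positive value, one negative value and possibly the value zero. The hypothesis is then $\pi_{B_1}=c\,\pi_{B_2}$.

Otherwise two strata have $k_j=2$, and both intermediate values are zero. The hypothesis is then $\pi_{B_1}\pi_{B_3}=c\,\pi_{B_2}\pi_{B_4}$, where $B_1,B_2$ partition one stratum and $B_3,B_4$ partition the other. Both hypotheses are merged log-linear. ∎

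## F. Proofs for Section 3

**Proof of Theorem 1.** Statement 2 trivially implies statement 1. Assume statement 1. By Corollary 2, $V$ is a hypersurface, and by Theorem 3 every regular point is resonant. Theorems 4 and 5 then give statement 3.

Assume statement 3, and complete $B_1,\dots,B_l$ to a partition of the cells by adding singletons. The block totals follow a full product multinomial model, in which the hypothesis is one linear equation in the natural parameters. By [7, Thm 4.4.1 and Sec 4.2], this model has a UMPU test $\phi^*$, which is also unbiased in the original model. Continuity and the Zariski density of the regular points extend these statements from $\operatorname{int}\Delta$ to $\Delta$.

Let $\phi$ be any unbiased test, and let $\pi$ be an interior alternative. Fix the conditional probabilities within each block at their values under $\pi$. The conditional expectation of $\phi$ given the block totals is then an unbiased test in the merged model, with the same power at $\pi$. Hence $\beta_\phi(\pi)\le\beta_{\phi^*}(\pi)$, which proves statement 2. ∎

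**Proof of Corollary 1.** By irreducibility, $\mathcal P_0$ meets the relative interior of $\Delta'$. An unbiased test restricts to an unbiased test for the model $\Delta'$.

Conversely, extend an unbiased test $\phi$ for $\Delta'$ by rejecting whenever a count falls outside the cells of $\Delta'$. The extension has power $1-Q+Q\beta_\phi(\pi')$, where $Q$ is the probability that there is no such count and $\pi'$ is the conditional parameter. It is unbiased and dominates every other extension.

So a UMPU test exists in $\Delta$ exactly when one exists in $\Delta'$. If $\mathcal P_0=\Delta'$, the only possible restriction is the constant $\alpha$, and its extension is UMPU. Otherwise Theorem 1 applies in $\Delta'$. ∎

## G. Derivation for Example 4

Let $p=(\frac13,\frac13,\frac13)$. For $n\ge2$ and small $c>0$, the polynomial $\alpha+c|\pi-p|^2$ is the power function of an unbiased test.

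The power of any unbiased test is stationary at $p$. Hence $Q=\psi P/(1-\alpha)$ is a probability distribution on count vectors with mean $np$. Jensen's inequality gives
$$1-\beta_\phi(\pi)=(1-\alpha)E_Q\prod_i(3\pi_i)^{X_i}\ge(1-\alpha)(27\pi_1\pi_2\pi_3)^{n/3}.\tag{21}$$

For $n=6$ we have $P(2,2,2)=10/81>1-\alpha$, so the point mass at $(2,2,2)$ defines a test. This test attains (21) everywhere. By the arithmetic–geometric mean inequality, its power exceeds $\alpha$ at every $\pi\ne p$. It is therefore UMPU.

Let $n=4$, and suppose that $\phi$ is UMPU. Then $\beta_\phi\ge\alpha+c|\pi-p|^2$. As in Lemma 1(a), $\phi$ dominates every test with power $\alpha+O(|\pi-p|^2)$. The distribution with mass $\frac23$ at $(1,1,2)$ and mass $\frac13$ at $(2,2,0)$ defines such a test, because these outcomes have probabilities $12/81$ and $6/81$.

This test attains (21) at $\pi\propto(2,\frac12,1)$, so $\phi$ does too. Equality in Jensen's inequality forces $X_1=X_2$ almost surely under the distribution $Q$ of $\phi$. By symmetry, $X_1=X_3$ almost surely as well. This is impossible when $X_1+X_2+X_3=4$. ∎
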